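# Spectral stability in all dimensions, and the Hölder threshold 1/2 for weak concordance and fill-ins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto and Li proved that the space $\mathscr M(\mathbb D^2)$ of spectrally stable metrics on the disk is contractible, and that metrics isotopic in $\mathscr M(X)$ are weakly concordant. We show that, in every dimension, $\mathscr M(X)$ is homotopy equivalent to the space of positive scalar curvature metrics with minimal boundary. This answers their contractibility question for orientable 3-manifolds. We then show that weak concordance survives $C^\alpha$-small interior perturbations of the two metrics for $\alpha>1/2$, and that this fails for $\alpha<1/2$. The obstruction gives smooth metrics on $S^2$, uniformly close to the round one, that bound no compact 3-manifold with nonnegative scalar curvature and mean-convex boundary. This answers a question of Miao negatively, with no assumption on the topology of the fill-in.

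## 1. Introduction

All metrics are smooth, and spaces of metrics carry the $C^\infty$ topology. We write $R$ for scalar curvature, $\nu$ for the outward unit normal, and $H$ for mean curvature. The unit ball of $\mathbb R^3$ has $H=2$.

Let $X^n$, $n\ge2$, be compact and connected, possibly with boundary. For $\kappa>0$, let $\mathscr M_\kappa(X)$ be the space of metrics for which
$$
\int_X\big(|du|^2+\kappa Ru^2\big)+2\kappa\int_{\partial X}Hu^2 \tag{1}
$$
is positive definite. The space studied in [CL] is $\mathscr M(X)=\mathscr M_{1/2}(X)$. Let $\mathscr P(X)$ be the space of metrics with $R>0$ and $H=0$.

Call $h_0,h_1$ *weakly concordant* ("weakly PSC min-concordant" in [CL]) if $X\times[0,1]$ has a metric with $R>0$ that induces $h_i$ on $X\times\{i\}$, and whose boundary faces are minimal and meet orthogonally.

### Previous results

- Carlotto and Li proved that $\mathscr M(\mathbb D^2)$ is contractible, and that metrics isotopic in $\mathscr M(X)$ are weakly concordant [CL, Theorems 4.4 and 4.9]. They asked whether $\mathscr M(X)$ is empty or contractible when $\dim X=3$ [CL, Question 4.8].
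- For **closed** $X$, Antonelli, Frenck and Hanke [AFH] proved that $\mathscr P(X)\hookrightarrow\mathscr M_\kappa(X)$ is a homotopy equivalence if $\kappa\ge\frac{n-2}{4(n-1)}$. This extended work of Botvinnik–Rosenberg and of Li–Mantoulidis [LM]. Their result with boundary is an existence theorem for smaller $\kappa$.
- For orientable 3-manifolds, $\mathscr P(X)$ is empty or contractible, by Bamler–Kleiner [BK] and Carlotto–Li [CL2, Theorem 1.1]. Frenck and Kazaras [FK] give another approach for spherical boundaries.
- Shi, Wang and Wei [SWW] proved that every boundary metric extends to a metric with $R>0$, with no condition on $H$. Miao [Mi, Question 2] asked whether every closed null-bordant Riemannian manifold bounds a compact manifold with $R\ge0$ and $H>0$. Cecchini, Hirsch and Zeidler [CHZ] gave counterexamples for **spin** fill-ins, in boundary dimensions $n\ge3$ with $n\equiv0,1,3,7\pmod 8$. They use harmonic spinors on the boundary, which do not exist on $S^2$.

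### New results

**Theorem A.** *If $\kappa>0$ and $\kappa\ge\frac{n-2}{4(n-1)}$, then $\mathscr P(X)\hookrightarrow\mathscr M_\kappa(X)$ is a homotopy equivalence. In particular, $\mathscr M(X)$ is empty or contractible for every compact connected orientable 3-manifold $X$.*

For each $m\geq 0$, Bär and Hanke [BH] construct manifolds with nonempty boundary for which $\pi_m\mathscr P(X)$ is nontrivial. By Theorem A, $\pi_m\mathscr M(X)$ is then nontrivial too.

Theorem A is a short adaptation of the conformal idea of [AFH]. The next two theorems need different methods.

**Theorem B (flexibility).** *Let $(\Omega^{n+1},g)$ be compact, possibly with corners, with $R_g>\sigma$ for a constant $\sigma$. Let $K$ be a compact subset of the interior of a boundary face $\Sigma$, let $h=g|_{T\Sigma}$, and let $\frac12<\alpha<1$. For every neighbourhood $N$ of $K$ in $\Omega$ there is $\delta>0$ with the following property.*

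*For every smooth symmetric 2-tensor $k$ on $\Sigma$ supported in $K$ with $\|k\|_{C^\alpha}\le\delta$, there is a metric $\tilde g$, equal to $g$ outside $N$, such that*
$$R_{\tilde g}>\sigma,\qquad \tilde g|_{T\Sigma}=h+k,\qquad H_{\tilde g}=H_g .$$

**Theorem C (obstruction).** *Let $(\Sigma,h)$ be a closed surface, possibly disconnected, and let $U\subset\Sigma$ be open and nonempty. There are $w_j\in C_c^\infty(U)$, tending to $0$ in $C^\alpha$ for every $\alpha<\frac12$, with the following property.*

*For each $\Lambda\ge0$ and all sufficiently large $j$, the surface $(\Sigma,e^{2w_j}h)$ is not the boundary of any compact Riemannian 3-manifold, orientable or not, with $R\ge-\Lambda$ and $H\ge-\Lambda$.*

These extend the concordance theorem of [CL] beyond $\mathscr M(X)$, with an exponent that cannot be lowered.

**Corollary D.** *Let $h_0,h_1$ be weakly concordant. For example, they may be any two metrics in $\mathscr M(X)$, where $X$ is $\mathbb D^2$, $S^2$ or an orientable 3-manifold.*

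1. *Let $K\subset\operatorname{int}X$ be compact and $\frac12<\alpha<1$. Then $h_0+k_0$ and $h_1+k_1$ are weakly concordant whenever the $k_i$ are smooth, supported in $K$, and sufficiently small in $C^\alpha$. If $K$ has interior points, these perturbations include metrics outside $\mathscr M(X)$.*
2. *If $X=S^2$ and $\alpha<\frac12$, every $C^\alpha$-neighbourhood of $h_0$ contains a metric that is not weakly concordant to $h_1$.*

**Corollary E.** *If $\frac12<\alpha<1$, every metric on $S^2$ sufficiently $C^\alpha$-close to the round one bounds a ball with $R>0$ and $H>0$. If $\alpha<\frac12$, the metrics on $S^2$ that bound no compact 3-manifold with $R\ge0$ and $H\ge0$ are $C^\alpha$-dense among smooth metrics.*

Three cases are not settled here: the endpoint $\alpha=\frac12$, the analogue of Corollary D(2) for other $X$ (including the disk), and Question 4.8 for non-orientable $X$. Theorem A reduces the last of these to the same question for $\mathscr P(X)$.

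We will use the conformal change formulas in dimension $d$:
$$
e^{2f}R_{e^{2f}g}=R_g-2(d-1)\Delta f-(d-1)(d-2)|df|^2,\qquad
e^fH_{e^{2f}g}=H_g+(d-1)\partial_\nu f. \tag{2}
$$

## 2. Proof of Theorem A

For $h\in\mathscr M_\kappa$, let $e^v$ be the positive, $L^2$-normalised first eigenfunction of (1), with eigenvalue $\lambda>0$. Then
$$\kappa R_h-\Delta v-|dv|^2=\lambda,\qquad \partial_\nu v+2\kappa H_h=0.$$
The map $h\mapsto v$ is continuous. Indeed, along a convergent sequence of metrics, elliptic estimates make these eigenfunctions precompact in $C^\infty$. Any limit is a nonnegative normalised eigenfunction, hence the first one.

For $t\in[0,1]$ put
$$\theta=\frac{n-2}{4\kappa(n-1)}\in[0,1],\qquad f_t=\frac{tv}{2\kappa(n-1)},\qquad h_t=e^{2f_t}h.$$
By (2),
$$\kappa e^{2f_t}R_{h_t}=(1-t)\kappa R_h+t\lambda+t(1-\theta t)|dv|^2,\qquad e^{f_t}H_{h_t}=(1-t)H_h.$$
So $h_1\in\mathscr P$, and if $h\in\mathscr P$ then $h_t\in\mathscr P$ for all $t$.

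The function $z=e^{(1-t)v}$ satisfies $\partial_{\nu}z+2\kappa Hz=0$ in the metric $h_t$. Moreover,
$$e^{2f_t}z^{-1}\Delta_{h_t}z=(1-t)\Delta v+\big[(1-t)^2+2\theta t(1-t)\big]|dv|^2,$$
so
$$e^{2f_t}z^{-1}(-\Delta_{h_t}+\kappa R_{h_t})z=\lambda+(1-\theta)\,t(2-t)|dv|^2>0.$$
Integrating against the positive first eigenfunction of $h_t$ shows that $h_t\in\mathscr M_\kappa$. Thus $h\mapsto h_1$ is a homotopy inverse of the inclusion. The statement in dimension three follows from [BK, CL2]. ∎

## 3. Proof of Theorem B

We extend each dyadic piece of $k$ by an approximate solution of the linearised scalar curvature equation. The error at distance $t$ from $\Sigma$ is of order $t^{2\alpha-2}$. This is integrable when $\alpha>\frac12$, so a conformal factor can absorb it.

Choose Fermi coordinates $g=dt^2+h_t$ on $\overline U\times[0,t_0]\subset N$, where $U\Subset\operatorname{int}\Sigma$ is an open neighbourhood of $K$ and $t_0<1$. We arrange that this set meets $\partial\Omega$ only at $t=0$. Fix two cutoffs with values in $[0,1]$: a function $\chi\in C_c^\infty(U)$ equal to $1$ near $K$, and a function $\zeta\in C_c^\infty([0,t_0))$ equal to $1$ on $[0,t_0/2]$.

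In Steps 1 and 2, constants are independent of $k$ and of the small number $\delta$.

### Step 1: extending $k$

Use a fixed finite partition of unity to write $k=\sum_ak^a$, with each $k^a$ supported in a fixed compact subset of $K$ lying in a chart. Fix $s_0<t_0/2$ so that the closed $2s_0$-neighbourhood of each such set lies in its chart and in the interior of $\{\chi=1\}$.

Let $\varrho$ be a radial mollifier supported in the unit ball. The radial function $2^n\varrho(2x)-\varrho(x)$ has integral zero. It is therefore the divergence of a smooth radial vector field $Y$ supported in the unit ball, and $\int Y=0$. Write $\varrho_s=s^{-n}\varrho(\cdot/s)$ and $Y_s=s^{-n}Y(\cdot/s)$.

For $s=2^{-l}s_0$, define in the $a$-th chart
$$T^m=sY^m_s*k^a,\qquad q=q^{a,s}=\partial_mT^m=(\varrho_{s/2}-\varrho_s)*k^a,\qquad G=\varrho_s*(h+k).$$
The standard mollification estimates give
$$|\partial^\beta T|\le C_\beta\delta s^{1+\alpha-|\beta|},\qquad |G-(h+k)|\le Cs^\alpha,$$
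and $|\partial^\beta G|\le C_\beta s^{\alpha-|\beta|}$ for $|\beta|\ge1$.

Since $k$ is smooth, there is a dyadic scale $\tau<s_0$, depending on $k$, with $\|k^a-\varrho_\tau*k^a\|_{C^2}\le\delta$ for all $a$. We obtain finite decompositions
$$k^a=r^a+\sum_{\tau<s\le s_0}q^{a,s},\qquad \|r^a\|_{C^2}\le C\delta,$$
where $r^a=\varrho_{s_0}*k^a+k^a-\varrho_\tau*k^a$.

Fix $B\in C_c^\infty([0,1))$ with $B(t)=t$ near $0$, and put $b(t)=sB(t/s)$. Define a symmetric tensor $e=e^{a,s}$ by
$$
e_{ij}=q_{ij}b',\qquad e_{tt}=0,\qquad
2e_{it}=G^{jl}(\partial_iq_{jl}-\partial_jq_{il})\,b+G_{im}G^{jl}T^m_{jl}\,b''. \tag{3}
$$
It is supported in $\{t\le s\}$ and satisfies $|\partial^\beta e|\le C_\beta\delta s^{\alpha-|\beta|}$. Set
$$E=\sum_ar^aB'(t/s_0)+\sum_{a,s}e^{a,s},\qquad g'=g+E.$$
With $\nabla$ the connection of $g$, summing over $s\ge\max(t,\tau)$ gives
$$|E|\le C\delta,\qquad |\nabla E|\le C\delta(t+\tau)^{\alpha-1}. \tag{4}$$

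At $t=0$ we have $E_{ij}=k_{ij}$ and $E_{it}=E_{tt}=\partial_tE_{ij}=0$. Hence $g'$ induces $h+k$ and has the same second fundamental form as $g$. In particular,
$$|H_{g'}-H_g|\le C_1\delta\chi. \tag{5}$$

To estimate $R_{g'}$, define for a metric $\hat g$
$$\mathcal L_{\hat g}e=\hat g^{AC}\hat g^{BD}(\nabla_A\nabla_Be_{CD}-\nabla_A\nabla_Ce_{BD}),$$
where capital indices include $t$. The coordinate formula for scalar curvature gives
$$R_{g'}=R_g+\mathcal L_{g'}E+O(|E|+|\nabla E|+|\nabla E|^2).$$

Consider one piece $e=e^{a,s}$. Integrating (4) in $t$ shows that $|g'-(dt^2+G)|\le Cs^\alpha$ on its support. So replacing $g'$ by $dt^2+G$, and $\nabla$ by $\partial$, changes $\mathcal L_{g'}e$ by $O(\delta s^{2\alpha-2})$. The result is
$$G^{ip}G^{jl}\partial_p(\partial_jq_{il}-\partial_iq_{jl})\,b'-G^{jl}q_{jl}\,b'''+2G^{ip}\partial_p\partial_te_{it}.$$
Insert (3). All terms cancel except those in which $\partial_p$ falls on $G$, and these are $O(\delta s^{2\alpha-2})$. Summing over the pieces and enlarging $C_1$, we get
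$$R_{g'}\ge R_g-C_1\delta(t+\tau)^{2\alpha-2}. \tag{6}$$

### Step 2: restoring the scalar curvature bound

Define $F$ by $F(0)=0$, $F'(0)=1$ and $F''=(t+\tau)^{2\alpha-2}$. Since $\alpha>\frac12$, both $F$ and $F'$ are bounded on $[0,t_0]$ independently of $\tau$. Put
$$f=-C_1\delta\,\chi\zeta F,\qquad g''=e^{2f}g'.$$
Then $|f|+|df|\le C\delta$.

Near $\operatorname{supp}E$ we have $\chi\zeta=1$. By (4), $|\Delta_{g'}t|\le C+C\delta F''$. So for small $\delta$,
$$-\Delta_{g'}f=C_1\delta\big(g'^{\,tt}F''+F'\Delta_{g'}t\big)\ge\tfrac12C_1\delta F''-C\delta$$
there. Off $\operatorname{supp}E$ we have $g'=g$, and $-\Delta_g f\ge-C\delta$ because $F''\ge0$.

In both regions, (2) and (6) give $R_{g''}\ge R_g-C\delta$. Fix $\delta$ small enough that $R_{g''}>\sigma$. The boundary metric is still $h+k$. By (5),
$$\Phi:=H_{g''}-H_g=H_{g'}-H_g+nC_1\delta\chi$$
is nonnegative. It is smooth and compactly supported in $U$.

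### Step 3: restoring the mean curvature

This step is a simple instance of the principle that boundary mean curvature can be lowered (cf. [BH]). Constants may now depend on $k$. For $\mu>0$ put
$$f_\mu=\frac\mu n\,\Phi(x)\zeta(t)(1-e^{-t/\mu}),\qquad \tilde g=e^{2f_\mu}g''.$$
On $\Sigma$ we have $f_\mu=0$ and $n\partial_\nu f_\mu=-\Phi$. So $\tilde g$ induces $h+k$ and $H_{\tilde g}=H_g$.

Using $g''^{\,it}=O(t)$ and $te^{-t/\mu}\le\mu$, we find, for some $c>0$,
$$-2n\Delta_{g''}f_\mu-n(n-1)|df_\mu|^2\ge\Phi\zeta e^{-t/\mu}\Big(\frac c\mu-C\Big)-C\mu.$$
Since $\Phi\ge0$ and $f_\mu\to0$ uniformly, $R_{\tilde g}>\sigma$ for small $\mu$. ∎

## 4. A Dirac boundary value problem

Dirac boundary value problems have been used to study boundaries under scalar curvature bounds in [HMZ, CHZ, Bä]. We need a boundary condition lying between the chiral (MIT bag) condition and the Atiyah–Patodi–Singer condition.

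Let $\Omega$ be a compact Riemannian 3-manifold with boundary $\Sigma$ and real orientation line bundle $L$. The bundle $T\Omega\otimes L$ is oriented. Its second Stiefel–Whitney class is $w_2(\Omega)+w_1(\Omega)^2$, which vanishes by Wu's formula applied to the double of $\Omega$.

Choose a spin structure on $T\Omega\otimes L$, with spinor bundle $S'$ of complex rank two. Then $S'\otimes L$ is also the spinor bundle of a spin structure on $T\Omega\otimes L$. Clifford multiplication $c(V)$ by $V\in T\Omega$ interchanges these two bundles. So
$$S=S'\oplus(S'\otimes L)$$
is a Dirac bundle, locally a sum of two ordinary spinor bundles.

Let $\mathcal D$ be its Dirac operator and $D$ the canonical boundary operator. The operator $D$ is self-adjoint and is locally a sum of two intrinsic Dirac operators of $\Sigma$. It anticommutes with the Hermitian involution $\gamma=ic(\nu)$.

Write $\psi=\psi^++\psi^-$ for the splitting of $S|_\Sigma$ into the $\pm1$ eigenbundles $S^\pm$ of $\gamma$. Unmarked norms and the pairing $(\cdot,\cdot)$ are those of $L^2(\Sigma)$. If $\mathcal D\psi=\mp i\psi$, then Green's formula and the integrated Lichnerowicz formula [BB, Appendix 1] read
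$$\|\psi^+\|^2-\|\psi^-\|^2=\pm2\int_\Omega|\psi|^2, \tag{7}$$
$$\int_\Omega|\nabla\psi|^2=(D\psi,\psi)+\int_\Omega\Big(1-\frac R4\Big)|\psi|^2-\frac12\int_\Sigma H|\psi|^2. \tag{8}$$

**Lemma 1.** *Suppose $R\ge-\Lambda$ and $H\ge-\Lambda$. For $0<\eta\le\frac12$ and $s\in C^\infty(\Sigma,S^+)$, there is $\psi\in C^\infty(\Omega,S)$ with*
$$\|\psi^+-s\|\le2\eta\|s\|,\qquad \|\psi\|^2\le2(1-\eta)^{-2}\|s\|^2,$$
$$\int_\Omega|\nabla\psi|^2+\big((1+|D|)\psi,\psi\big)\le C\,\|s\|\,\big(\|s\|+\|Ds\|\big).$$
*The constant $C$ depends only on $\eta$ and $\Lambda$.*

*Proof.* Let $J=\operatorname{sgn}D$, with $J=0$ on $\ker D$. It anticommutes with $\gamma$ and has norm at most one. We solve
$$(\mathcal D+i)\psi=0,\qquad \psi^++\eta J\psi^-=s. \tag{9}$$

We use the following result of Bär and Ballmann [BB, §§4–5]. Let $V_\pm$ be the positive and negative spectral subspaces of $D$. Consider a boundary condition
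$$\mathcal B=W\oplus\{q+\Gamma q:q\in V_-\cap H^{1/2}\},$$
where $W\subset\ker D$, and where $\Gamma:V_-\to V_+$ and its adjoint are bounded in all Sobolev norms. Then a Dirac-type operator with boundary operator $D$ and boundary condition $\mathcal B$ is Fredholm. It and its adjoint satisfy elliptic regularity up to the boundary.

Since $\gamma$ interchanges $V_+$ and $V_-$, the homogeneous condition in (9) has this form, with
$$W=\ker D\cap L^2(S^-),\qquad \Gamma=-\frac{1-\eta}{1+\eta}\,\gamma.$$

An element $\xi$ of the cokernel satisfies $\mathcal D\xi=i\xi$ and is orthogonal to $\gamma\mathcal B$ on $\Sigma$. Since $\mathcal B=\{u-\eta Ju:u\in H^{1/2}(S^-)\}$, this means $\xi^-=-\eta J\xi^+$. Then (7) gives
$$\|\xi^+\|^2+2\int_\Omega|\xi|^2=\|\xi^-\|^2\le\eta^2\|\xi^+\|^2,$$
so $\xi=0$. The operator is therefore surjective. Correcting a smooth extension of $s$ gives a smooth solution of (9).

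By (7) and (9),
$$\|\psi^-\|\le\|\psi^+\|\le\frac{\|s\|}{1-\eta},\qquad \|\psi^+-s\|\le\eta\|\psi^-\|,\qquad 2\int_\Omega|\psi|^2\le\|\psi^+\|^2.$$
This proves the first two estimates. Next,
$$(D\psi,\psi)=2\operatorname{Re}(D\psi^+,\psi^-)=2\operatorname{Re}(Ds,\psi^-)-2\eta(|D|\psi^-,\psi^-).$$
So (8) yields
$$\int_\Omega|\nabla\psi|^2+2\eta(|D|\psi^-,\psi^-)\le4\|Ds\|\|s\|+C(\Lambda)\|s\|^2.$$
Finally, $|D|$ commutes with $\gamma$, and (9) gives
$$(|D|\psi^+,\psi^+)\le2\|Ds\|\|s\|+2\eta^2(|D|\psi^-,\psi^-).$$
The last estimate follows. ∎

We also need the coframe defined by a spinor. The bundle $S'$ has a parallel quaternionic structure $I_1,I_2,I_3$ commuting with Clifford multiplication. Given $\psi\in S'$ and a local orientation, which trivialises $L$, put
$$\omega(\psi)(V)=\big(\operatorname{Re}\langle c(V)\psi,I_a\psi\rangle\big)_{a=1,2,3}\in\mathbb R^3.$$
For $\psi\ne0$, the spinors $I_a\psi$ form an orthogonal basis of the real orthogonal complement of $\psi$. That complement contains $c(V)\psi$. Hence
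$$|\omega(\psi)(V)|=|\psi|^2|V|. \tag{10}$$
Reversing the orientation changes the sign of $\omega(\psi)$. It is thus a 1-form with values in $L\otimes\mathbb R^3$. Stokes' theorem holds for $L$-valued forms whether or not $\Omega$ is orientable.

## 5. Proof of Theorem C

The functions $w_j$ will be small, rapid sawtooth waves. We show that if fill-ins existed, the slopes of $w_j$, measured in a limiting coframe, would be symmetrically distributed. The waves are built so that this is impossible in any coframe.

### Step 1: the metrics

Choose a coordinate square $Q$ whose closure lies in a chart inside $U$. Let $dA$ be the area measure of $h$, and put $\vartheta=dx_1/|dx_1|_h$. Fix:

- an **injective** Borel function $A:Q\to(1,2)$;
- a Lipschitz function $P$ on $\mathbb T=\mathbb R/\mathbb Z$ with $P'=2$ on $(0,\frac13)$ and $P'=-1$ on $(\frac13,1)$.

Choose uniformly bounded $A_j\in C_c^\infty(Q)$ converging in $L^1$ to $A/|dx_1|_h$. Let $P_j$ be mollifications of $P$ with $P_j'\to P'$ in $L^1$. Choose $\varepsilon_j\in(0,1)$ tending to $0$ so fast that $\varepsilon_j\|dA_j\|_\infty\to0$. Set
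$$\delta_j=\varepsilon_j^{1/2}\log(1/\varepsilon_j),\qquad w_j(x)=\delta_jA_j(x)P_j(x_1/\varepsilon_j).$$

Then $|w_j|\le C\delta_j$ and $|dw_j|\le C\delta_j/\varepsilon_j$. Interpolation gives $w_j\to0$ in $C^\alpha$ for every $\alpha<\frac12$. We also have
$$\|w_j\|_{1/2}=o(\varepsilon_j^{-1/2}),\qquad \frac{\varepsilon_j}{\delta_j}dw_j-A\,P'(x_1/\varepsilon_j)\,\vartheta\to0\ \text{ in }L^1(Q). \tag{11}$$

Here and below, boundary norms use the fixed metric $h$, and $\|\cdot\|_{1/2}$ is the $H^{1/2}$ norm. We use three standard facts:

- $\|F(u)\|_{1/2}\le C_F(1+\|u\|_{1/2})$ for Lipschitz $F$;
- $\|uv\|_{1/2}\le C(\|u\|_\infty\|v\|_{1/2}+\|v\|_\infty\|u\|_{1/2})$;
- $\big|\int_\Sigma\beta\wedge du\big|\le C\|\beta\|_{1/2}\|u\|_{1/2}$.

The first two follow from the Gagliardo seminorm in local frames. The third holds because $d$ maps $H^{1/2}$ to $H^{-1/2}$.

### Step 2: spinors with bounded energy

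Suppose the theorem fails. Along a subsequence, $(\Sigma,e^{2w_j}h)=\partial\Omega_j$ with $R\ge-\Lambda$ and $H\ge-\Lambda$, for a fixed $\Lambda$. Apply Section 4 to each $\Omega_j$.

The map $(V,r)\mapsto e^{-w_j}V+r\nu$ is an isometry from $(T\Sigma\oplus\mathbb R,\,h\oplus1)$ to $T\Omega_j|_\Sigma$. Only finitely many spin structures can arise on $\Sigma$ in this way. After passing to a subsequence, we may therefore identify all the bundles $S|_\Sigma$ with one bundle $S_0$.

This identification preserves the Hermitian metric, the two summands, their quaternionic structures, and $\gamma$. By conformal covariance of the Dirac operator [Hi],
$$c(V)=e^{w_j}c_0(V)\quad(V\in T\Sigma),\qquad D=e^{-3w_j/2}D_0\,e^{w_j/2},$$
where the subscript $0$ refers to $h$.

Consequently, multiplication by $e^{w_j/2}$ is bounded uniformly in $j$, both on $L^2$ and from the domain of $D$, with its graph norm, to $H^1(\Sigma,h)$. By interpolation it is uniformly bounded from the domain of $(1+|D|)^{1/2}$ to $H^{1/2}(\Sigma,h)$.

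Given $s\in C^\infty(S_0^+)$, apply Lemma 1 to $e^{-w_j/2}s$. We obtain $\psi$ on $\Omega_j$ such that $\varphi=e^{w_j/2}\psi|_\Sigma$ satisfies
$$\int_{\Omega_j}|\nabla\psi|^2+\|\varphi\|_{1/2}^2\le C_\eta\|s\|\,\|s\|_{H^1}, \tag{12}$$
$$\|\varphi^+-s\|\le(2\eta+o(1))\|s\|,\qquad \|\varphi\|^2\le\big(2(1-\eta)^{-2}+o(1)\big)\|s\|^2. \tag{13}$$
The constant $C_\eta$ is independent of $j$ and $s$. The $o(1)$ terms are uniform in $s$, since they come from $\|w_j\|_\infty\to0$.

First take $\eta=\frac14$ and a fixed nonzero $s$ supported in $Q$. The resulting $\varphi_j$ are bounded in $H^{1/2}$, so a subsequence converges in $L^2$ and almost everywhere. By (13), the limit is nonzero on a subset of $Q$ of positive area.

The same is then true of its component in one of the two summands $S'$ and $S'\otimes L$. Their roles are symmetric, so assume it is $S'$, and keep only that component. The splitting is parallel, so we now have sections $\psi_j$ of $S'$ with
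$$\int_{\Omega_j}|\nabla\psi_j|^2\le C,\qquad \|\varphi_j\|_{1/2}\le C,\qquad \varphi_j=e^{w_j/2}\psi_j|_\Sigma\to\varphi\ \text{ a.e.} \tag{14}$$
Here $\varphi$ is Borel, and $Q_*=\{x\in Q:\varphi(x)\ne0\}$ has positive area.

Orient $Q$ by its coordinates. Define $e:Q\to\mathbb R^3$ by
$$e\,dA=|\varphi|^{-2}\,\omega_0(\varphi)\wedge\vartheta\ \text{ on }Q_*,\qquad e=0\ \text{ on }Q\setminus Q_*.$$
By (10), $|e|=1$ on $Q_*$. Put
$$Z(x,y)=A(x)P'(y)e(x),\qquad (x,y)\in Q\times\mathbb T.$$

### Step 3: an orthogonality relation

**Lemma 2.** *Let $f_j:\Omega_j\to[0,1]$ be Lipschitz functions with*
$$\|df_j\|_{L^2(\Omega_j)}+\big\|f_j|_\Sigma\big\|_{1/2}=O(\varepsilon_j^{-1/2}).$$
*Then $\int_Qf_j(x)Z(x,x_1/\varepsilon_j)\,dA\to0$.*

*Proof.* Fix $b>0$; constants may depend on $b$. On $\Omega_j$ put
$$\Theta_j=\frac{\omega(\psi_j)}{b+|\psi_j|^2},\qquad G_j=\log(b+|\psi_j|^2).$$
Then $|\Theta_j|\le\sqrt3$ and $|\nabla\Theta_j|+|dG_j|\le C|\nabla\psi_j|$. Stokes' theorem, Cauchy–Schwarz and (14) give
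$$\int_\Sigma f_j\Theta_j\wedge dG_j=\int_{\Omega_j}d(f_j\Theta_j)\wedge dG_j=O(\varepsilon_j^{-1/2}). \tag{15}$$

As forms on $\Sigma$,
$$\Theta_j=\frac{\omega_0(\varphi_j)}{b+e^{-w_j}|\varphi_j|^2},\qquad dG_j=-p_j\,dw_j+q_j\,d\ell_j,$$
where
$$p_j=\frac{|\varphi_j|^2}{be^{w_j}+|\varphi_j|^2},\qquad q_j=\frac{b+|\varphi_j|^2}{be^{w_j}+|\varphi_j|^2},\qquad \ell_j=\log(b+|\varphi_j|^2).$$

The function $\ell_j$ is a Lipschitz function of $\varphi_j$, so $\|\ell_j\|_{1/2}\le C$. The form $q_j\Theta_j$ is a bounded Lipschitz function of $(w_j,\varphi_j)$ on the range $|w_j|\le1$. By (11), (14) and the product estimate, $\|f_jq_j\Theta_j\|_{1/2}=O(\varepsilon_j^{-1/2})$.

So the $d\ell_j$ term contributes $O(\varepsilon_j^{-1/2})$ to (15). It follows that
$$\frac{\varepsilon_j}{\delta_j}\int_Qf_j\,p_j\Theta_j\wedge dw_j=O(\varepsilon_j^{1/2}/\delta_j)\to0.$$
By (11), (14) and bounded convergence, this says
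$$\int_Qf_j\Big(\frac{|\varphi|^2}{b+|\varphi|^2}\Big)^2Z(x,x_1/\varepsilon_j)\,dA\to0.$$
As $b\to0$, the squared factor tends to $1$ in $L^1(Q_*)$. Since $f_jZ$ is uniformly bounded and vanishes off $Q_*$, the lemma follows. ∎

### Step 4: the distribution of $Z$ is symmetric

Fix $\xi\in\mathbb R^3$ and $\rho\ge0$, and put $W=\xi\cdot Z$. We claim that
$$\int_{Q\times\mathbb T}(W-\rho)_+\le\int_{Q\times\mathbb T}(-W-\rho)_+. \tag{16}$$
The proof depends on the exact constant $2$ in (13).

Let $z\in C_c^\infty(Q\times\mathbb T)$ with $0\le z\le1$, and let $\sigma$ be a smooth unit section of $S_0^+$ over $Q$. Put
$$z_j(x)=z(x,x_1/\varepsilon_j),\qquad u_j=z_j^2,\qquad W_j(x)=W(x,x_1/\varepsilon_j).$$
Fix $\eta\in(0,\frac12]$. Apply (12) and (13) to $s_j=z_j\sigma$, obtaining sections $\psi_j'$ of $S$. Set
$$f_j=\min(1,|\psi_j'|^2).$$

We have $\|s_j\|\|s_j\|_{H^1}=O(\varepsilon_j^{-1})$ and $|df_j|\le2|\nabla\psi_j'|$. On $\Sigma$, $f_j$ is a fixed Lipschitz function of $(w_j,e^{w_j/2}\psi_j')$. So Lemma 2 applies, and
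$$\int_QW_jf_j\to0. \tag{17}$$

In the rest of this step, $C$ is independent of $\eta$ and $j$. Since $0\le z_j\le1$, we have pointwise
$$(u_j-f_j)_+\le(z_j^2-|\psi_j'^+|^2)_+\le2|s_j-\psi_j'^+|.$$
Hence (13) gives
$$\int_Q(u_j-f_j)_+\le C\eta+o(1),\qquad \int_Qf_j\le2\int_Qu_j+C\eta+o(1).$$

Let $v_j=(f_j-u_j)_+$. Then $0\le v_j\le1$ and $f_j=u_j+v_j-(u_j-f_j)_+$. The last display and (17) give
$$\int_Qv_j\le\int_Qu_j+C\eta+o(1),\qquad \int_QW_j(u_j+v_j)\le C\eta+o(1).$$
Since $\rho\ge0$, we conclude that
$$\int_Q(W_j-\rho)u_j\le\int_Q(-W_j-\rho)v_j+C\eta+o(1)\le\int_Q(-W_j-\rho)_++C\eta+o(1).$$

Both $(W-\rho)z^2$ and $(-W-\rho)_+$ are uniform limits of finite sums of products $a(x)b(y)$ of bounded measurable functions. The Riemann–Lebesgue lemma on periodic averaging therefore applies to them. Letting $j\to\infty$ and then $\eta\to0$ gives
$$\int_{Q\times\mathbb T}(W-\rho)z^2\le\int_{Q\times\mathbb T}(-W-\rho)_+.$$
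Letting $z$ tend in $L^1$ to the indicator function of $\{W>\rho\}$ proves (16).

Replacing $\xi$ by $-\xi$ shows that (16) is an equality. Taking right derivatives in $\rho$, the sets $\{W>\rho\}$ and $\{W<-\rho\}$ have equal measure for every $\rho\ge0$. So $\int\sin(\xi\cdot Z)=0$ for every $\xi$.

Thus the measure $\mu=Z_*(dA\,dy)$ on $\mathbb R^3$ has real Fourier transform. It is therefore invariant under $v\mapsto-v$.

### Step 5: the contradiction

By Lusin's theorem there is a compact set $K_*\subset Q_*$ of positive area on which $Ae$ is continuous. The compact set
$$T=\{2A(x)e(x):x\in K_*\}$$
has $\mu(T)\ge\frac13\operatorname{area}(K_*)>0$. By Step 4, $\mu(-T)>0$. So there are $x\in K_*$ and $(x',y)\in Q\times\mathbb T$ with
$$A(x')P'(y)e(x')=-2A(x)e(x).$$

The right side has length greater than $2$. Since $A<2$, this forces $P'(y)=2$ and $|e(x')|=1$. Comparing lengths gives $A(x')=A(x)$, so $x'=x$ by injectivity. Then $e(x)=-e(x)$, contradicting $|e(x)|=1$. ∎

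## 6. Proofs of the corollaries

**Corollary D.** In the listed examples, $\mathscr M(X)$ is path-connected when nonempty, by [CL] and Theorem A. So [CL, Theorem 4.9] applies to any two of its metrics.

For (1), apply Theorem B with $\sigma=0$ in disjoint neighbourhoods of $K\times\{0\}$ and $K\times\{1\}$ that avoid $\partial X\times[0,1]$. The bases remain minimal, and nothing changes near the side or the corners.

To see that these perturbations leave $\mathscr M(X)$, let $f$ be supported in $K$. By (2), the form (1) for $\kappa=\frac12$ and the metric $e^{2f}h_0$, evaluated at $u=e^{-(n-1)f}$, equals
$$\frac12\int_Xe^{-nf}\big(R_{h_0}-n(n-1)|df|^2\big)\,dv_{h_0}+\int_{\partial X}H_{h_0}.$$
Take $f=\varepsilon^\beta\chi\sin(x_1/\varepsilon)$, with $\alpha<\beta<1$ and $\chi\not\equiv0$ a cutoff supported in a chart inside $K$. As $\varepsilon\to0$, $f\to0$ in $C^\alpha$, while the displayed quantity tends to $-\infty$.

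For (2), apply Theorem C with $\Lambda=0$ to $(S^2,h_0)\sqcup(S^2,h_1)$, taking $U$ in the first component. ∎

**Corollary E.** The round unit sphere bounds a strictly convex cap in the round 3-sphere of radius $2$. Theorem B applied to this cap gives the first statement. The second is Theorem C with $\Lambda=0$. ∎
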